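\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem*{spp}{The Second Pinching Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second pinching for minimal hypersurfaces]{On the second pinching problem for compact and complete minimal hypersurfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern conjecture; minimal hypersurface; Clifford torus; gradient estimate}
\subjclass[2020]{53C24; 53C42}

\begin{abstract}
Let $S$ be the squared length of the second fundamental form of a minimal hypersurface $M$ in $\mathbb S^{n+1}$. We prove that $M$ is a Clifford torus if it is compact and $0\le S-n\le\frac{3n}{10}$, or if it is merely complete and $0\le S-n\le\frac n4$. We do not assume that $S$ is constant. This improves the theorem of Lei, Xu and Xu, who treated compact hypersurfaces with $0\le S-n\le\frac n{18}$.
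\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected $n$-dimensional immersed minimal hypersurface without boundary in the unit sphere $\mathbb S^{n+1}$, $n\ge2$, and let $S$ be the squared length of its second fundamental form. The rigidity theory of such hypersurfaces begins with the work of Simons \cite{S}, Lawson \cite{L} and Chern--do Carmo--Kobayashi \cite{CDK}.

\begin{theorem}\label{first}
If $M$ is compact and $S\le n$, then $S\equiv0$ or $S\equiv n$. Every minimal hypersurface with $S\equiv n$ is locally one of the Clifford tori $\mathbb S^k\big(\sqrt{k/n}\big)\times\mathbb S^{n-k}\big(\sqrt{(n-k)/n}\big)$, $1\le k\le n-1$.
\end{theorem}

Chern conjectured that the constant values which $S$ can take on compact minimal hypersurfaces form a discrete set. Among isoparametric examples, the value following $n$ is $2n$. This leads to the next question, whose second part belongs to the stronger version of the conjecture (see \cite{LXX}).

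\begin{spp}
Suppose that $M$ is compact and $n\le S\le2n$. Must $S\equiv n$ or $S\equiv2n$ hold\\
(i) when $S$ is constant?\\
(ii) in general?
\end{spp}

Peng and Terng \cite{PT1,PT2} obtained the first results on both parts. In part (i), their gap above $n$ was widened to $\frac n3$ by Yang--Cheng \cite{YC} and to $\frac{3n}7$ by Suh--Yang \cite{SY}. For $n\ge4$ it has recently been widened to $\frac{26n}{59}$ by Chen \cite{Ch}, to $\frac n2$ by Cheng--Li--Wei--Yin \cite{CLWY} and to $\frac{3n}5$ by Li--Xu--Xu--Zhao \cite{LXXZ}. The last two results hold for complete hypersurfaces.

Much less is known about part (ii). Peng--Terng \cite{PT2} found a gap for $n\le5$, Cheng--Ishikawa \cite{CI} improved it, and Wei--Xu \cite{WX} and Zhang \cite{Z} reached $n\le8$. Ding--Xin \cite{DX} covered all dimensions, with the gap $\frac n{23}$ for $n\ge6$, and Xu--Xu \cite{XX} obtained $\frac n{22}$. The best gap for general $n$ in the literature known to us is due to Lei--Xu--Xu \cite{LXX}; compare the account in \cite{LXXZ}.

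\begin{theorem}
If $M$ is compact and $0\le S-n\le\frac n{18}$, then $M$ is a Clifford torus.
\end{theorem}

The results just quoted on part (ii) are proved by integration over $M$, and so they need compactness. Our result enlarges the gap and also applies to noncompact hypersurfaces.

\begin{Mthm}
Let $M$ be an $n$-dimensional minimal hypersurface in $\mathbb S^{n+1}$. Assume that either\\
(i) $M$ is compact and $0\le S-n\le\frac{3n}{10}$, or\\
(ii) $M$ is complete and $0\le S-n\le\frac n4$.\\
Then $S\equiv n$ and $M$ covers a Clifford torus.
\end{Mthm}

The hypothesis $S\ge n$ cannot be dropped, because Otsuki's compact immersed examples have $\max S$ arbitrarily close to $n$. See Li--Zhao \cite{LZ}, where a small gap is proved without this hypothesis for embedded hypersurfaces.

The proof has three ingredients. First, we add to $|\nabla h|^2$ a multiple of the Peng--Terng function $f_4-f_3^2/S-S^2/n$, and estimate the Laplacian of the sum. Combining $f_4$ with $f_3^2$, and controlling $\nabla f_3$ by the tensor $(\lambda_i+\lambda_j+\lambda_k)h_{ijk}$, are ideas from the case of constant $S$ \cite{YC,SY,CLWY}. Here the terms containing $\nabla S$ must be controlled as well. Second, we bound $|\nabla S|$ pointwise by a two-point maximum principle, in the manner of Andrews--Clutterbuck \cite{AC}. Third, we slide a barrier depending on $S$ down onto the sum. As the barrier descends, the bound for $|\nabla S|$ improves, and this allows it to descend further. Under (ii) the process ends in rigidity. Under (i) it gives pointwise bounds, which we insert into the Peng--Terng integral formula.

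\section{Minimal hypersurfaces in a sphere}

Throughout Sections 2--4 we assume $n\ge3$. \emph{We multiply the metric by $n$}, so that the ambient curvature is $\epsilon=1/n$ and the Clifford tori have $S=1$. All decimals below denote exact numbers.

Let $h$ be the second fundamental form. In an orthonormal frame with $h_{ij}=\lambda_i\delta_{ij}$, the tensor $h_{ijk}$ is symmetric and $\sum_i\lambda_i=\sum_ih_{iik}=0$. Put $f_m=\sum_i\lambda_i^m$ and
\[
u=S-1,\qquad N=|\nabla h|^2,\qquad \sigma=\tfrac14|\nabla S|^2,\qquad a=f_3/S,
\]
\[
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad C=\sum_{i,j,k}\lambda_ih_{ijk}^2 .
\]
The vectors $\mathbf 1=(1,\dots,1)$, $\Lambda=(\lambda_i)$ and $P=(\lambda_i^2-a\lambda_i-\epsilon S)$ are mutually orthogonal in $\mathbb R^n$. Set
\[
p=|P|^2=f_4-f_3^2/S-\epsilon S^2 .
\]
Since $Sf_4-f_3^2=\frac12\sum_{i,j}\lambda_i^2\lambda_j^2(\lambda_i-\lambda_j)^2\le2\sum_i\lambda_i^4(S-\lambda_i^2)$, we have
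\begin{equation}\label{pmax}
0\le p\le S^2/2 .
\end{equation}
When $u\ge0$, the Gauss equation and $\lambda_i^2\le(1-\epsilon)S$ give $\operatorname{Ric}\ge-u$. We shall use two constants,
\[
\omega=\frac6{n(n+4)},\qquad\gamma=\frac{3(n+2)}{2n(n+4)}.
\]
They satisfy
\begin{equation}\label{const}
3\epsilon-2\gamma=\omega\le\tfrac27,\qquad\omega\le\gamma\le\tfrac5{14},\qquad2\omega+\gamma\le\tfrac5{n+2}.
\end{equation}

We recall Simons' identity $\Delta h=-uh$ \cite{S}, the Peng--Terng formulas \cite{PT1,PT2} and the Cheng--Ishikawa inequality \cite{CI}; they are collected in \cite[Section 2]{LXX}. With $F=\sum_{i,j}(\lambda_i-\lambda_j)^2(\epsilon+\lambda_i\lambda_j)^2=2S(p+\epsilon u^2)$, they read
\begin{align}
\tfrac12\Delta S&=N-Su,\label{simons}\\
\tfrac12\Delta N&=|\nabla^2h|^2+(1-u+3\epsilon)N-3(A-2B)-6\sigma,\label{PT}\\
|\nabla^2h|^2&\ge\tfrac34F+\frac{3Su^2}{2(n+4)}=\tfrac32Sp+2\gamma Su^2,\label{CI}
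\end{align}
and, for compact $M$,
\begin{equation}\label{PTint}
\int_M(A-2B)=\int_M\big(\tfrac12F+\epsilon N-\sigma\big).
\end{equation}
For compact $M$ and any smooth function $\psi$ of $u$, \eqref{simons} gives
\begin{equation}\label{weight}
\int_M\big[\psi(N-Su)+2\psi'\sigma\big]=0 .
\end{equation}
Integrating \eqref{PT}, and using \eqref{CI}, \eqref{PTint} and \eqref{weight} with $\psi=u$, we get
\begin{equation}\label{int}
\int_M\big[(1-u-\omega u)N-\tfrac32Sp-(3+2\omega)\sigma\big]\le0 .
\end{equation}

Simons' identity also gives $\Delta f_3=6C-3uf_3$ and $\Delta f_4=8A+4B-4uf_4$. Hence
\[
\tfrac12\Delta p=4A+2B-6aC+a^2N-S|\nabla a|^2-2up-2\epsilon SN-4\epsilon\sigma .
\]
The function we shall study is
\[
\Gamma=N+\tfrac32p+\gamma u^2 .
\]
It does not depend on the choice of unit normal. The formulas above yield
\begin{equation}\label{Gamma0}
\tfrac12\Delta\Gamma\ge(1-u-\omega u)N+\tfrac32(1-u)p-(6+2\omega)\sigma+Q,
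\end{equation}
where
\[
Q=3A+9B-9aC+\tfrac32a^2N-\tfrac32S|\nabla a|^2 .
\]

\section{A lower bound for the invariant $Q$}

The aim of this section is the following pointwise estimate.

\begin{theorem}\label{alg}
Wherever $S>0$,
\[
Q\ge-\Big(\frac12-\frac\omega4\Big)SN-\frac{7p}{2S}N+\frac5{n+2}\sigma .
\]
\end{theorem}

Here and later we need the positivity of a few explicit polynomials, and we use Bernstein's criterion. If $\pi$ has degree $m$ and $\pi(t_0+(t_1-t_0)t)=\sum a_it^i$, then this polynomial equals
\[
\sum_{j=0}^mb_j\binom mjt^j(1-t)^{m-j},\qquad b_j=\sum_{i\le j}\frac{\binom ji}{\binom mi}a_i .
\]
So $\pi>0$ on $[t_0,t_1]$ whenever all the $b_j$ are positive.

\begin{lemma}\label{poly}
Let
\begin{align*}
\pi_1&=9-75t+225.75t^2-235.5t^3+78t^4,\\
\pi_2&=123-1253t+1155t^2+28580t^3-81840t^4+41052t^5+51228t^6-25920t^7,\\
\pi_3&=114-1025t+3660t^2-4320t^3-2000t^4,\\
\pi_4&=302.4-2255.98t+2141.52t^2+16574.4t^3-29102.4t^4\\
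&\qquad-9158.4t^5+1536t^6-30720t^7,\\
\pi_5&=4\big(\tfrac{11}{20}+\tfrac t4-2t^2\big)\big(\tfrac13-t\big)-\big(\tfrac{41}{48}-\tfrac{551}{300}t+\tfrac74t^2-\tfrac{25}3t^3\big)^2,\\
\pi_6&=0.155-2.6608t+11.4132t^2+20.6568t^3-194.16t^4+270t^5-120t^6,\\
\pi_7&=0.79875-9.4425t+28.32t^2-33.27t^3+300.6t^4-675t^5+300t^6 .
\end{align*}
Then $\pi_1,\pi_2>0$ on $[0,1]$, $\pi_3,\pi_4,\pi_5>0$ on $[0,\frac3{10}]$, and $\pi_6,\pi_7>0$ on $[0,\frac14]$.
\end{lemma}

\begin{proof}
Cut the interval at the points shown. On each piece all the $b_j$ exceed the number in the last row.
\[
\begin{array}{c|ccccccc}
&\pi_1&\pi_2&\pi_3&\pi_4&\pi_5&\pi_6&\pi_7\\\hline
\text{cuts}&1/4&3/20,\ 1/2&\text{none}&\text{none}&\text{none}&1/8&4/25\\
b_j>&0.7&18&3&2&0.003&0.0004&0.007
\end{array}\qedhere
\]
\end{proof}

The estimate in Theorem \ref{alg} is homogeneous in the $\lambda_i$, so we assume $S=1$ in its proof. Put
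\[
c_{ijk}=\tfrac32(\lambda_i+\lambda_j+\lambda_k-a)^2+\tfrac12(1-\lambda_i^2-\lambda_j^2-\lambda_k^2)+\tfrac72p-\tfrac\omega4 .
\]
By the symmetry of $h_{ijk}$, the theorem is equivalent to
\begin{equation}\label{goal}
\sum_{i,j,k}c_{ijk}h_{ijk}^2\ge\tfrac32|\nabla a|^2+\tfrac5{n+2}\sigma .
\end{equation}

\begin{lemma}\label{distinct}
If $i,j,k$ are distinct, then $c_{ijk}\ge0$.
\end{lemma}

\begin{proof}
Let $r_m=\lambda_i^m+\lambda_j^m+\lambda_k^m$. If $n=3$, then $r_1=0$, $r_2=1$ and $a^2+p=\frac16$, so $c_{ijk}\ge\frac14-\frac1{14}$.

Let $n\ge4$ and $\Sigma=P_i+P_j+P_k$. We have
\[
1-r_2\ge\frac{r_1^2}{n-3},\qquad1-r_2=1-3\epsilon-ar_1-\Sigma,\qquad\Sigma^2\le3(1-3\epsilon)p .
\]
Combine the first two with weights $1-\theta$ and $\theta=\frac2{5(n-3)}$. This gives
\[
2c_{ijk}+\tfrac\omega2\ge\Big[3(r_1-a)^2-\theta ar_1+\tfrac{1-\theta}{n-3}r_1^2\Big]+\theta(1-3\epsilon-\Sigma)+7p .
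\]
The bracket is nonnegative because $\frac{1-\theta}{n-3}\ge\frac32\theta\ge\theta+\frac{\theta^2}{12}$. The remaining terms add up to at least $\theta(1-3\epsilon)(1-\frac{3\theta}{28})\ge\frac{67}{175n}>\frac3{8n}\ge\frac\omega2$.
\end{proof}

Now fix $k$ and write
\[
\lambda=\lambda_k,\quad x=\lambda^2,\quad\bar x=1-x,\quad e=\lambda-a,\quad\Pi=P_k=\lambda e-\epsilon .
\]
For every $i$, including $i=k$,
\begin{equation}\label{square}
c_{iik}=5\big(\lambda_i+\tfrac35e\big)^2+\mathfrak m,\qquad\mathfrak m=\tfrac12\bar x-\tfrac3{10}e^2-\tfrac\omega4+\tfrac72p .
\end{equation}
Let $\rho=\max\{1-3\epsilon,\frac18\}$ and $\kappa=2+9x-6x^2$.

\begin{lemma}\label{margin}
We have $\mathfrak m-\frac72p\ge\frac1{10}\rho\bar x(\rho\kappa-6\Pi)$.
\end{lemma}

\begin{proof}
Let $n\ge4$. Since $|\lambda\bar x-e|=|a-\lambda^3|\le\bar x^{3/2}$, we have
\[
e^2\le2\bar x(\Pi+\epsilon)+\bar x^2(1-2x),\qquad\Pi+\epsilon\le\bar x\big(x+\sqrt{x\bar x}\big)\le\tfrac16\bar x(1+14x).
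\]
The first inequality gives $\frac12\bar x-\frac3{10}e^2\ge\frac1{10}\bar x(\kappa-6\Pi-6\epsilon)$. So it suffices to show
\[
(n+4)\bar x\,\big[(6-9\epsilon)\kappa-18\Pi-6\big]\ge15 .
\]
By the second inequality and $\epsilon\le\frac14$, the bracket is at least $3-\frac{21}4x+\frac{39}2x^2>0$. Also $n\bar x\ge\max\{1,4\bar x\}\ge x+4\bar x^2$, so $(n+4)\bar x\ge8-11x+4x^2$. The product of these two bounds is $15+\pi_1(x)$.

Let $n=3$. Then $x\le\frac23$, $e=\lambda(\frac52-3x)$ and $\Pi=3(x-\frac16)(\frac23-x)\ge-\frac13$. The left side of the lemma is $\frac37-\frac{19}8x+\frac92x^2-\frac{27}{10}x^3$. It exceeds $0.1$ on $[0,\frac16]$ and $0.02$ on $[\frac16,\frac23]$. The right side is at most $0.034$ on the first interval and $0.009$ on the second.
\end{proof}

\begin{lemma}\label{Phi}
With $V=\rho\bar x+\Pi$,
\[
\Phi:=(1+9x)^2p+9xV^2+2\big((1+9x)\Pi-3xV\big)^2\le(3+14x+18x^2)\,\mathfrak m .
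\]
In particular, $\mathfrak m\ge0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{margin} to bound $(3+14x+18x^2)\mathfrak m-\Phi$ from below. The coefficient of $p$ in the result is $\frac{19}2+31x-18x^2>0$. Since $P\perp\Lambda$, Bessel's inequality gives $p\ge\Pi^2/\bar x$. So the difference is at least
\[
\frac{3U_1}{2\bar x}\Pi^2-\frac95\bar x(1+8x-34x^2)\rho\Pi+\frac{\bar xU_2}{10}\rho^2,
\]
where $U_1=5-38x^2+48x^3$ and $U_2=6-35x+54x^2+258x^3-108x^4$. Now
\[
5U_1U_2-27\bar x^2(1+8x-34x^2)^2=\pi_2(x)>0 .
\]
Hence $U_1$ has no zero in $[0,1]$, so it is positive there, and this quadratic form in $(\Pi,\rho)$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
For fixed $k$ put $z_i=h_{iik}$, $w_i=(\lambda_i+\frac35e)z_i$, $s=\Lambda\cdot z$ and $\tau=P\cdot z$. Then
\[
\nabla_kS=2s,\qquad\nabla_ka=3\tau+(\lambda-e)s,\qquad\mathbf1\cdot w=s,\qquad\Lambda\cdot w=\tau+(\lambda-\tfrac25e)s .
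\]
Let $\|z\|^2=z_k^2+3\sum_{i\ne k}z_i^2$. The dual norm is $\|\xi\|_*^2=\frac13(|\xi|^2+2\xi_k^2)$. By Lemma \ref{distinct} and \eqref{square}, inequality \eqref{goal} follows by summing over $k$ once we prove
\begin{equation}\label{goalk}
W+\mathfrak m\|z\|^2\ge\tfrac32(\nabla_ka)^2,\qquad\text{where }W=5\|w\|^2-\tfrac5{n+2}s^2 .
\end{equation}
Set
\[
\xi=5\Lambda-\tfrac{10\lambda}{n+2}\mathbf1,\qquad\eta=(1+9x)P-3\lambda V\Lambda,\qquad\nu=10-3(n+2)\big(\epsilon+(1-\rho)\bar x\big).
\]
Comparing the coefficients of $\tau$ and $s$ shows that
\begin{equation}\label{decomp}
(2+3x)\nabla_ka=\Big(\xi\cdot w+\frac{\nu\lambda}{n+2}s\Big)+\eta\cdot z .
\end{equation}
The vectors $\xi$ and $\mathbf1$ are orthogonal for $\|\cdot\|_*$, with
\[
3\|\xi\|_*^2=25(1+2x)-\tfrac{100x}{n+2},\qquad3\|\mathbf1\|_*^2=n+2 .
\]
Bessel's inequality therefore gives $W\ge5(\xi\cdot w)^2/\|\xi\|_*^2+\frac{10}{n+2}s^2$. The choice of $\rho$ ensures $|\nu|\le\frac{65}8$, so $\nu^2<\frac{200}3$. Consequently
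\[
\Big(\xi\cdot w+\frac{\nu\lambda}{n+2}s\Big)^2\le\Big(\frac{\|\xi\|_*^2}5+\frac{\nu^2x}{10(n+2)}\Big)W\le\frac53(1+2x)W .
\]
Since $3\|\eta\|_*^2=\Phi$, Lemma \ref{Phi} gives $(\eta\cdot z)^2\le\frac13(3+14x+18x^2)\mathfrak m\|z\|^2$. Finally,
\[
5(1+2x)+(3+14x+18x^2)=2(2+3x)^2 .
\]
So \eqref{goalk} follows from \eqref{decomp} and the Cauchy--Schwarz inequality.
\end{proof}

Combining Theorem \ref{alg} with \eqref{const} and \eqref{Gamma0}, we obtain our main differential inequality.

\begin{cor}\label{cor}
Wherever $S>0$,
\[
\tfrac12\Delta\Gamma\ge\Big(\frac12+\frac\omega4\Big)(1-3u)N+\Big(\frac32(1-u)-\frac{7N}{2S}\Big)p-(6-\gamma)\sigma .
\]
\end{cor}

\section{Pointwise estimates}

Let $\mathcal C_\delta$ be the class of all complete minimal hypersurfaces of dimension $n$ with $0\le u\le\delta$. Its members are graphs over tangent balls of uniform size, and elliptic regularity bounds all derivatives uniformly. So every sequence of pointed members has a subsequence converging smoothly on compact sets to a pointed member. In particular, any continuous function of $N,p,u$ attains its supremum over all points of all members.

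\begin{lemma}\label{grad}
Let $0<\theta\le1$, $\zeta=u+\theta$, $L=\log(1+\delta/\theta)$ and
\[
\beta=\max_{0\le u\le\delta}\Big(\zeta+\frac{\theta(1-\theta)}\zeta\Big).
\]
If $N\le\alpha\zeta$ on every member of $\mathcal C_\delta$, then on every member
\[
4\sigma\le\Big[\alpha L+\Big(\frac\beta2+\frac\delta4\Big)L^2\Big]\zeta^2 .
\]
\end{lemma}

\begin{proof}
The function $v=\log\zeta$ has oscillation at most $L$. By \eqref{simons},
\begin{equation}\label{logeq}
\Delta v+|\nabla v|^2=2N/\zeta-2g(v),
\end{equation}
where $g=Su/\zeta$ satisfies $dg/dv=\zeta+\theta(1-\theta)/\zeta\le\beta$.

Choose $\alpha_1>\alpha$ and $k>0$ with $k^2>\alpha_1L+(\frac\beta2+\frac\delta4)L^2$, and solve
\[
4\chi''=-2\alpha_1-(2\beta+\delta)\chi,\qquad\chi(0)=0,\quad\chi'(0)=k .
\]
Then $\chi'^2=k^2-\alpha_1\chi-(\frac\beta2+\frac\delta4)\chi^2$. So $\chi$ is concave and has positive slope until it has passed the value $L$. Let $s$ be the supremum of
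\[
\chi^{-1}\big(|v(y)-v(x)|\big)-\operatorname{dist}(x,y)
\]
over all pairs of points in members of $\mathcal C_\delta$. It suffices to show $s\le0$, for then $|\nabla v|\le k$.

Suppose $s>0$. Only pairs at bounded distance matter, so $s$ is attained at some $x\ne y$ with $v(y)>v(x)$. Join $x$ to $y$ by a minimizing geodesic of length $\ell$. For each nearby curve of length $\ell'$ from $x'$ to $y'$ we have $v(y')-v(x')\le\chi(\ell'+s)$, with equality for the geodesic. The first variation gives $|\nabla v|(x)=|\nabla v|(y)$. Now take second variations along $n-1$ orthonormal parallel normal fields, and also prolong the geodesic equally at both ends. Since $\operatorname{Ric}\ge-\delta$, the sum gives
\[
\Delta v(y)-\Delta v(x)\le4\chi''+\delta\ell\chi'\le4\chi''+\delta\chi=-2\alpha_1-2\beta\chi ,
\]
where $\chi$ and its derivatives are evaluated at $\ell+s$. But by \eqref{logeq} the left side is at least $-2\alpha-2\beta\chi$, a contradiction.
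\end{proof}

We next rewrite Corollary \ref{cor} for comparison with a barrier $f(u)$. Assume $0\le u\le\frac3{10}$ and put
\[
d=\tfrac3{10}-u,\qquad y_0=\tfrac{10}7Sd,\qquad y=N-Su,\qquad z=\tfrac32p,
\]
\[
b=y+z=\Gamma-\gamma u^2-Su,\qquad\mu=\tfrac37S\Big(\frac{1-3u}2-f'\Big).
\]
Since $\frac12\Delta f(u)=f'y+2f''\sigma$, we get
\begin{equation}\label{touch}
\tfrac{3S}{14}\Delta\big(\Gamma-f(u)\big)\ge\tfrac3{14}(1-3u)S^2u+\mathcal E-\tfrac{3S}7(6-\gamma+2f'')\sigma,
\end{equation}
where $\mathcal E=\mu y+z(y_0-y)$. The inequality is strict where $N>0$, because we discarded the term $\frac\omega4(1-3u)N$. Minimizing $\mathcal E=\mu b+z(z+y_0-b-\mu)$ over $z\ge0$ gives
\begin{equation}\label{G}
\mathcal E\ge G(b,\mu):=\mu b-\tfrac14(b+\mu-y_0)_+^2\ge\mu y_0-\tfrac14(b-\mu-y_0)^2 .
\end{equation}

\begin{lemma}\label{mono}
Suppose $\tilde\mu\ge0$, $\tilde b+\tilde\mu\ge0$, $b-\mu\le y_0$ and $b-\tilde b\ge\mu-\tilde\mu\ge0$. Then $G(b,\mu)\ge G(\tilde b,\tilde\mu)$. The inequality is strict if $b-\tilde b>\mu-\tilde\mu>0$.
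\end{lemma}

\begin{proof}
Along the segment from $(\tilde b,\tilde\mu)$ to $(b,\mu)$, the derivative of $G$ is
\[
\dot\mu\min\{b+\mu,y_0\}+(\dot b-\dot\mu)\min\{\mu,\tfrac12(y_0+\mu-b)\}.
\]
Both terms are nonnegative. In the strict case the second is positive in the interior of the segment.
\end{proof}

\begin{proposition}\label{prop}
On every member of $\mathcal C_{3/10}$,
\[
N+\tfrac32p\le\mathcal B(u):=0.3522+0.5u-1.6u^2,\qquad\sigma\le0.036S^2 .
\]
\end{proposition}

We shall use the following two inequalities on $[0,\frac3{10}]$, each a statement about a quadratic:
\begin{equation}\label{Bfacts}
\mathcal B\le0.356S,\qquad\mathcal B-Su<y_0 .
\end{equation}

\begin{proof}
Let $H=\frac85u^3-\frac83u^4$, so that $H''=32ud$ and $H\le0.24u^2$. Define
\[
\phi=0.32+0.09\gamma+\tfrac12u-\tfrac32u^2+H,\qquad w=1.08-u-2H>0 .
\]
Since $\gamma\le\frac5{14}$, we have $\phi-\gamma u^2\le\mathcal B$. Let $c\ge0$ be the least number such that $\Gamma\le f:=\phi+cw$ on all members of $\mathcal C_{3/10}$. Then $N\le(0.356+1.08c)S$. Lemma \ref{grad} with $\theta=1$, $\beta=1.3$ and $L=\log1.3<0.2624$ gives
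\[
\sigma\le0.036(1+2c)S^2 .
\]
It remains to prove $c=0$.

Suppose $c>0$. Then $\Gamma-f$ attains its maximum $0$ at a point of some member, and we work at that point. We have
\[
(6+2f'')\sigma=64(1-2c)ud\,\sigma\le\tfrac73S^2ud .
\]
So \eqref{touch} yields
\begin{equation}\label{contra}
R+\mathcal E\le0,\qquad\text{where }R=\tfrac3{14}(1-3u)S^2u-S^3ud .
\end{equation}
At this point $b=b_0+cw+\gamma(0.09-u^2)$ and $\mu=\mu_0+c\mu_1$, with
\[
b_0=0.32-\tfrac12u-\tfrac52u^2+H,\qquad\mu_0=\tfrac37S\big(\tfrac32u-H'\big)\ge0,\qquad\mu_1=\tfrac37S(1+2H').
\]
Here $b_0+\mu_0\ge0.32+\frac u7-3.92u^2>0$, and $b_0<y_0$ by \eqref{Bfacts}. Expansion gives
\[
\tfrac u6+u^2-(b_0+\mu_0-y_0)=\frac{\pi_3(u)}{1050},\qquad R+\mu_0b_0-\tfrac14\big(\tfrac u6+u^2\big)^2=\frac{u\,\pi_4(u)}{2520}.
\]
Hence
\begin{equation}\label{base}
R+\mu_0y_0\ge R+G(b_0,\mu_0)\ge0 .
\end{equation}
The function $w-\mu_1$ is decreasing and equals $0.0192$ at $u=\frac3{10}$, so it is positive. Moreover,
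\begin{gather*}
w-\mu_1-\tfrac{10}7y_0=\tfrac{48}{1225}-u^2\big(\tfrac{508}{245}-\tfrac{64}{35}u-\tfrac{304}{21}u^2\big)\le0.04,\\
b_0+\tfrac5{14}(0.09-u^2)-\mu_0-y_0=-\tfrac{107}{1400}-\tfrac u7-\tfrac{u^2}{70}-\tfrac{32}{35}u^3-\tfrac{152}{21}u^4\le-0.076 .
\end{gather*}
Put $\Theta=b-\mu-y_0$. There are three cases.

\emph{Case 1: $\Theta\le0$.} Lemma \ref{mono} gives $\mathcal E>G(b_0,\mu_0)$.

\emph{Case 2: $\Theta>0$ and $c\le1.9$.} The last two inequalities give $\Theta\le\frac{10}7cy_0$, so $0<y_0\le\frac37$. By \eqref{G},
\[
\mathcal E\ge\mu_0y_0+\tfrac37cy_0-\tfrac{25}{49}c^2y_0^2>\mu_0y_0 .
\]

\emph{Case 3: $c>1.9$.} By \eqref{pmax},
\[
\mu\ge\tfrac37S(1.9+1.5u)>\tfrac34S^2\ge z,\qquad y-y_0\ge b_0+1.9w-\tfrac34S^2-y_0 .
\]
The last expression decreases in $u$ and exceeds $0.09$ at $u=\frac3{10}$. Thus
\[
\mathcal E=\mu y_0+(\mu-z)(y-y_0)>\mu_0y_0 .
\]

In each case \eqref{base} contradicts \eqref{contra}.
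\end{proof}

\section{Proof of the main theorem}

If $n=2$, then in the original metric $g$ we have $\Delta\log S=2(2-S)\le0$, and $\sqrt S\,g$ is complete and flat. So $M$ is parabolic, $\log S$ is constant, and $S\equiv2$. From now on let $n\ge3$, with the normalization of Section 2. By Theorem \ref{first} it is enough to prove $u\equiv0$.

\begin{proof}[Proof of (i)]
Let
\[
\psi=d\big(\tfrac52-\tfrac{15}4d+\tfrac{25}3d^2\big),\qquad\text{so that }\frac{d\psi}{du}=-\tfrac52+25ud .
\]
Integrate Corollary \ref{cor} and multiply by $\frac23$. Add $\frac13$ of \eqref{int}, and subtract \eqref{weight}. Since $\gamma\ge\omega$ and $\frac\omega6(1-5u)\ge-0.08u$, we obtain
\begin{equation}\label{final}
\int_M\Big[mN+z\Big(\ell-\frac{14N}{9S}\Big)\Big]+\int_M\big[\psi Su-50ud\,\sigma\big]\le0,
\end{equation}
where $\ell=\frac13-u$ and
\[
m=\tfrac23-\tfrac43u-0.08u-\psi=\tfrac7{240}+\tfrac{163}{150}u-\tfrac{15}4u^2+\tfrac{25}3u^3>0 .
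\]

By Proposition \ref{prop}, the second integrand is at least
\[
Su(\psi-1.8Sd)=Sud\big(0.16-1.95d+\tfrac{25}3d^2\big)\ge0 .
\]

For the first integrand put $Z=\frac{14N}{9S}$ and $X=\frac{11}{20}+\frac u4-2u^2$. On $[0,\frac3{10}]$ we have $\frac{14}9\mathcal B\le SX$, so Proposition \ref{prop} gives $0\le\frac{14z}{9S}\le X-Z$. Hence the first integrand, multiplied by $\frac{14}{9S}$, is at least
\[
\min\{mZ,\ mZ+(X-Z)(\ell-Z)\}.
\]
The second entry is a quadratic in $Z$ with discriminant $(X+\ell-m)^2-4X\ell=-\pi_5(u)<0$, so it is positive. Thus the first integrand is nonnegative, and it is positive wherever $N>0$. Now \eqref{final} forces $N\equiv0$, and integrating \eqref{simons} gives $u\equiv0$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first show that $\Gamma\le\frac u2$ on every member of $\mathcal C_{1/4}$. Let
\[
I=5u^3-15u^4+12u^5,\qquad J=I'=15u^2(1-2u)^2 .
\]
On $[0,\frac14]$ we have $2u^3\le I\le\min\{0.51u^2,\frac1{32}\}$, $J\le\frac{15}{64}$ and $0\le J'<\frac32$. Define
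\[
\phi=\tfrac12u-\tfrac32u^2+I\le\tfrac12u-0.99u^2,\qquad w=1-\tfrac52I\ge0.92 .
\]
Let $c\ge0$ be the least number such that $\Gamma\le f:=\phi+cw$ on all members of $\mathcal C_{1/4}$. Suppose $c>0$, and put $t=\min\{c,\frac15\}$.

\emph{Step 1: the bound for $\sigma$.} Let $\zeta=u+\frac14$ and $\alpha=0.14+2.2c+6c^2$. The expression $\alpha\zeta-c-\frac12u+0.99u^2$ is a quadratic in $c$ with discriminant
\[
-0.0075-u(0.66-7.54u+23.76u^2)<0 .
\]
So $N\le\alpha\zeta$. Lemma \ref{grad} with $\theta=\frac14$, $\beta=1$ and $L=\log2$ gives
\[
\sigma\le\bar\sigma:=(0.092+0.382c+1.04c^2)\zeta^2 .
\]
Since $6+2f''=2(1-\frac52c)J'$, it follows that
\begin{equation}\label{cost}
(6+2f'')\bar\sigma\le2J'\zeta^2(0.092+0.155t),\qquad\bar\sigma\ge0.368u^2 .
\end{equation}

\emph{Step 2: the contact point.} We work at a point where $\Gamma-f$ attains its maximum $0$. By Proposition \ref{prop} and \eqref{Bfacts}, $y\le b<y_0$ there. If $u=0$, then $\mu=0$, $6+2f''=0$ and $N+z=c>0$, so \eqref{touch} gives $\Delta(\Gamma-f)>0$. This is impossible, hence $u>0$.

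Let $\tilde b$ and $\tilde\mu=\frac37Sm$ be the expressions for $b$ and $\mu$ with $c$ replaced by $t$:
\[
\tilde b=\phi+tw-\gamma u^2-Su,\qquad m=\tfrac32u-(1-\tfrac52t)J .
\]
The bounds on $I$, $J$ and $J'$ give
\begin{gather}
0\le m\le\tfrac9{64}+\tfrac{75}{128}t<0.26,\label{mb}\\
\tilde b+\gamma u^2\ge-\tfrac12u-\tfrac52u^2+2u^3+0.92t,\qquad\tilde b\ge0.92t-1.09u .\label{bb}
\end{gather}
We also have
\[
\tilde b+\tilde\mu-y_0\le\tfrac15+\tfrac1{64}-\tfrac37+\big(\tfrac12u-\tfrac{15}{14}u^2\big)+0.14<0,
\]
so $G(\tilde b,\tilde\mu)=\tilde\mu\tilde b$. If $c>\frac15$, then $m\ge\frac34u$, and \eqref{bb} gives $\tilde b+\tilde\mu\ge0$. Since $w\ge\frac{15}{14}SJ$, Lemma \ref{mono} applies in that case. So $\mathcal E\ge\tilde\mu\tilde b$ for every $c>0$, and \eqref{touch} implies
\begin{equation}\label{contra2}
E:=\tfrac12(1-3u)Su+m\tilde b\le(6-\gamma+2f'')\sigma .
\end{equation}

\emph{Step 3: the contradiction.} By \eqref{mb}, \eqref{bb} and $u\le\frac14$,
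\[
\frac Eu\ge\tfrac5{32}-\big(\tfrac9{64}+\tfrac{75}{128}t\big)(1.09-3.68t)>0 .
\]
So the coefficient of $\sigma$ in \eqref{contra2} is positive, and we may replace $\sigma$ by $\bar\sigma$. Then \eqref{cost} and \eqref{mb} give
\[
E+\gamma mu^2-2J'\zeta^2(0.092+0.155t)\le0 .
\]
On the other hand, insert the first inequality of \eqref{bb} into the left side and expand. The result equals
\[
u\,\pi_6(u)+t\,u\,\pi_7(u)+2.3J\,(t-0.08)^2,
\]
which is positive. Hence $c=0$, and $\Gamma\le\phi\le\frac u2$.

\emph{Step 4: rigidity.} We now have $N\le\frac u2$, so by \eqref{simons}
\[
\Delta u\le-u
\]
on every member of $\mathcal C_{1/4}$. Suppose $u\not\equiv0$ on $M$. Then $u>0$ by the strong maximum principle, and every compactly supported function $\varphi$ on $M$ satisfies
\begin{equation}\label{barta}
\int_M|\nabla\varphi|^2\ge\int_M\frac{-\Delta u}u\varphi^2\ge\int_M\varphi^2 .
\end{equation}
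Take a pointed limit $M_\infty$ of $M$ along points where $u$ tends to its infimum. On $M_\infty$ the function $u$ attains its minimum and satisfies $\Delta u\le-u$, so it vanishes identically. Therefore $M_\infty$ has nonnegative Ricci curvature, and hence polynomial volume growth. So it carries a compactly supported $\varphi\ne0$ with $\int|\nabla\varphi|^2\le\frac12\int\varphi^2$. Transplanting $\varphi$ to $M$ contradicts \eqref{barta}.
\end{proof}

\begin{rmk}
We do not solve the second pinching problem: the range $\frac{13n}{10}<\max S\le2n$ is not covered. The constant $\frac3{10}$ is tied to the coefficient $\frac72$ in Theorem \ref{alg}. Indeed, when $N=Su$, the coefficient of $p$ in Corollary \ref{cor} is $5(\frac3{10}-u)$.
\end{rmk}

Part (ii) suggests that compactness plays no role in the second pinching problem.

\begin{problem}
Let $M$ be a complete minimal hypersurface in $\mathbb S^{n+1}$ with $S\ge n$ and $\sup_MS<2n$. Must $M$ cover a Clifford torus?
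\end{problem}

\end{document}
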